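# Logarithmically slow relaxation of the three-dimensional Coulomb glass at every localization length

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the dynamical matrix of the three-dimensional Coulomb glass lattice model in the mean-field approximation, keeping the full Coulomb term. Numerical work found logarithmic relaxation only at small localization length $\xi$, and a smallest rate proportional to $T^3$ at large $\xi$. We prove that neither conclusion persists at low temperature in the equilibrium state. For every $\xi$ and every disorder strength $W$, the fraction of rates below $\lambda$ lies between constant multiples of $[\xi\ln(1/\lambda)]^{-12}$ and $[\xi\ln(1/\lambda)]^{-3}$. The bounds are uniform in the system size and hold down to rates of Mott form. Both exponents equal 3 as long as $\xi\ln(1/\lambda)\lesssim W^{1/3}$. The smallest rate vanishes faster than any power of $T$. At strong disorder we obtain the relaxation function in closed form for every local minimum of the free energy.

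## I. Introduction

The Coulomb glass describes localized electrons whose interaction is not screened [1]. On a cube $\Lambda\subset\mathbb Z^3$ with $N=L^3$ sites its Hamiltonian is

$$\mathcal H=\sum_i\epsilon_in_i+\frac12\sum_{i,j}K_{ij}\left(n_i-\tfrac12\right)\left(n_j-\tfrac12\right).\tag{1}$$

Here $n_i\in\{0,1\}$, $K_{ij}=1/|i-j|$ for $i\neq j$, and $K_{ii}=0$. The $\epsilon_i$ are independent and uniform on $[-W/2,W/2]$. The interaction opens a soft gap in the density of states and produces many metastable states [1,2]. In experiments the excess conductance decays logarithmically, sometimes with a final crossover to exponential decay [3].

Two kinds of explanation have been proposed. (a) The slow processes are many-electron transitions between metastable states [4]. (b) They are the slow eigenmodes of a matrix $A$ that governs small deviations from one mean-field state. Amir, Oreg and Imry [5] developed (b) for randomly placed sites and small $\xi$. They found a rate distribution close to $1/\lambda$, caused by spatially isolated sites.

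A lattice has no isolated sites. Bhandari, Malik, Kumar and Schechter [6] diagonalized $A$ for the model (1) with $W=1$ and $T\ge0.1$. They found a $1/\lambda$ range for $\xi\ll1$, but a flat distribution and no logarithmic decay for $\xi\ge0.5$. In the latter case they obtained $\lambda_{\min}\propto T^3$. Later numerical work supported the $T^3$ law [7] and reported power-law decay at late times in two dimensions [8,9]. We know of no rigorous relaxation law for this matrix.

Our aim is to prove such a law. Let $\rho=\xi\ln(1/\lambda)$ be the length of a hop with rate $\lambda$. For the equilibrium state we show that the fraction $\mathcal N(\lambda)$ of rates below $\lambda$ obeys

$$\frac{c}{\rho^3(1+\rho^3/W)^3}\le\mathcal N(\lambda)\le\frac{C}{\rho^3}$$

for large $\rho$ up to the Mott length. Relaxation is therefore logarithmically slow for all $\xi$ and $W$, including $W=1$. We also show that $\lambda_{\min}\le\exp[-\frac1{17}(W/T\xi^3)^{1/4}]$ in large samples, and we find the limiting spectrum at strong disorder.

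The slow modes sit where no nearby site lies closer to the Fermi level. This downhill picture is familiar for noninteracting carriers in band tails [10], and it is used in [6,9] to interpret numerical spectra. The difficulty is that the Hartree energies solve a nonconvex long-range problem and are strongly correlated. We control them by a bound of Wegner–Minami type [11] that holds at any interaction strength. Wegner bounds for Hartree–Fock models with weak interaction appear in [12]. We then count descending chains, a device used for point processes by Daley and Last [13].

Section II sets up the dynamical matrix. Section III contains the results and their proofs, and Sec. IV summarizes them.

## II. Dynamics

### Mean-field approximation

As in [6], the chemical potential is zero. Write $\beta=1/T$ and $s_i=f_i-\frac12$. The mean-field free energy is

$$F_\epsilon(f)=\epsilon\cdot f+\tfrac12\,s\cdot Ks+T\sum_i\left[f_i\ln f_i+(1-f_i)\ln(1-f_i)\right].$$

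Its local minima lie in $(0,1)^N$ and satisfy

$$f_i=f_{FD}(E_i),\qquad E_i=\epsilon_i+\varphi_i,\qquad \varphi=Ks,\tag{2}$$

where $f_{FD}(E)=1/(e^{\beta E}+1)$. The Hessian of $\beta F_\epsilon$ is

$$H=\chi^{-1}+\beta K,\qquad \chi=\operatorname{diag}(\chi_i),\qquad \chi_i=f_i(1-f_i).$$

We call the global minimizer the *equilibrium state*. It is unique for almost every $\epsilon$, because each minimizer is a supergradient of the concave function $\min_fF_\epsilon$. It also has $H>0$ for almost every $\epsilon$. This is Sard's theorem for the map $f\mapsto\epsilon$ defined by (2), whose derivative is $-TH$. Unless stated otherwise, $f$ is the equilibrium state. Throughout, $0<T\le1$.

The mean occupations $N_i$ evolve by the equation of [6],

$$\dot N_i=-\sum_{j\ne i}\gamma_{ij}\left[N_i(1-N_j)f_{FD}(E_j-E_i)-N_j(1-N_i)f_{FD}(E_i-E_j)\right].$$

Here $\gamma_{ij}=e^{-|i-j|/\xi}$, and the energies are evaluated at the current occupations. The ratio of the two terms in the bracket is $\exp[\beta(\partial_iF-\partial_jF)]$. Linearization therefore gives

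$$\frac{d\,\delta n}{dt}=A\,\delta n,\qquad A=-\mathcal LH,\tag{3}$$

where $\mathcal L$ is the graph Laplacian with symmetric weights

$$\Gamma_{ij}=\gamma_{ij}f_i(1-f_j)f_{FD}(E_j-E_i).$$

This factorization is given in [7]. The entries $A_{il}$ printed in [6] omit the summand $k=l$ of the Coulomb sum. We keep it, since (3) is the exact linearization.

Put $c_i=\cosh(\beta E_i/2)$ and $c_{ij}=\cosh(\beta(E_i-E_j)/2)$. Then $\chi_i=1/(4c_i^2)$ and $\Gamma_{ij}=\gamma_{ij}/(8c_ic_jc_{ij})$, so

$$w_{ij}:=\frac{\Gamma_{ij}}{\chi_i}=\frac{\gamma_{ij}c_i}{2c_jc_{ij}}=\frac{\gamma_{ij}}2\left[1+\tanh\frac{\beta E_j}2\,\tanh\frac{\beta(E_i-E_j)}2\right].\tag{4}$$

In particular $w_{ij}\le\gamma_{ij}$, and

$$w_{ij}\ge\gamma_{ij}/2\quad\text{if $E_j$ lies between $0$ and $E_i$},\tag{5}$$

$$w_{ij}\le2\gamma_{ij}e^{-\beta(|E_j|-|E_i|)}\quad\text{if }|E_j|\ge|E_i|.\tag{6}$$

We use Onsager's smearing argument [14] to bound $K$. Spread each charge $s_i$ uniformly over the sphere of radius $\frac12$ about $i$, and let $\psi$ be the resulting potential. Newton's theorem gives

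$$\psi(i)=(Ks)_i+2s_i,\qquad\int|\nabla\psi|^2=4\pi\,s\cdot(K+2)s.\tag{7}$$

Hence $K+2\ge0$.

The matrix $-A$ is similar to $SG$, where

$$S=\chi^{-1/2}\mathcal L\chi^{-1/2},\qquad G=1+Q-2\beta\chi,\qquad Q=\beta\chi^{1/2}(K+2)\chi^{1/2}\ge0 .$$

At any local minimum $G=\chi^{1/2}H\chi^{1/2}\ge0$. The relaxation rates $\lambda_k$ are thus the nonnegative eigenvalues of $S^{1/2}GS^{1/2}$. The eigenvalues of $S$ are the min-max values of the quotient

$$\frac{\sum_{i<j}\Gamma_{ij}(v_i-v_j)^2}{\sum_i\chi_iv_i^2}.\tag{8}$$

Let $\nu(\lambda)$ and $\nu_0(\lambda)$ count the eigenvalues $\le\lambda$ of $-A$ and $S$, respectively. If $P\ge0$ has rank $r$ and $b>0$, the min-max principle gives

$$\begin{aligned}G\le b+P&\ \Longrightarrow\ \nu(\lambda)\ge\nu_0(\lambda/b)-r,\\ G\ge b-P&\ \Longrightarrow\ \nu(\lambda)\le\nu_0(\lambda/b)+r.\end{aligned}\tag{9}$$

With $\mathbb E$ denoting the disorder average, we define

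$$\mathcal N(\lambda)=\frac{\mathbb E\,\nu(\lambda)}N,\qquad\Phi(t)=\frac{\mathbb E\operatorname{tr}e^{At}}N=\int e^{-\lambda t}\,d\mathcal N(\lambda).$$

The relaxation function $\Phi(t)$ is the normalized overlap of $\delta n(t)$ with $\delta n(0)$ for uncorrelated initial deviations of equal variance.

## III. Results and discussion

### A. Hartree energies

The first lemma says that the interaction cannot concentrate the Hartree energies.

**Lemma 1.** *For any set $X$ of $k$ sites, the joint density of $(E_i)_{i\in X}$ is at most $W^{-k}$.*

*Proof.* Fix $\epsilon$ outside $X$. Let $\Omega\subset\mathbb R^X$ be the set of $\epsilon_X$ for which the minimizer is unique and has $H>0$. For almost every choice of the other fields, $\Omega$ has full measure. By compactness and the implicit function theorem, $\Omega$ is open and $f$ is smooth on it.

The map $\epsilon_X\mapsto E_X$ is injective on $\Omega$. Indeed, suppose that $\epsilon$ and $\epsilon'$ give the same $E_X$, so that their minimizers $f,f'$ agree on $X$. The difference $F_{\epsilon'}-F_\epsilon$ depends only on the occupations in $X$, so it has the same value at $f$ and $f'$. Thus $f'$ also minimizes $F_\epsilon$. Uniqueness gives $f'=f$, and (2) gives $\epsilon'=\epsilon$.

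Differentiating (2) gives $\partial E/\partial\epsilon=\chi^{-1}H^{-1}$. The Schur complement formula gives $(H^{-1})_{XX}\ge(H_{XX})^{-1}$. Since $K_{ii}=0$, Hadamard's inequality gives $\det H_{XX}\le\prod_{i\in X}\chi_i^{-1}$. Therefore

$$\det\frac{\partial E_X}{\partial\epsilon_X}\ge\frac1{\det H_{XX}\prod_{i\in X}\chi_i}\ge1 .$$

An injective map with Jacobian at least 1 cannot increase the maximum of a probability density. The density of $\epsilon_X$ is at most $W^{-k}$. Averaging over the other fields completes the proof. ∎

Since $\int\beta f_{FD}(1-f_{FD})\,dE=1$, Lemma 1 implies

$$\mathbb E\operatorname{tr}Q=2\beta\sum_i\mathbb E\chi_i\le2N/W.\tag{10}$$

The next lemma limits the number of states that the Coulomb gap can remove. Let $p(h)=N^{-1}\sum_i\mathbb P(|E_i|\le h)$.

**Lemma 2.** *Every solution of (2) satisfies $\sum_i|E_i|\le\sum_i|\epsilon_i|+2N$. In the equilibrium state, $p(h)\ge\min(h/W,\frac14)$ for all $h\ge20$.*

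*Proof.* By (7),

$$s\cdot E=s\cdot\epsilon+s\cdot Ks\ge-\tfrac12\sum_i|\epsilon_i|-\tfrac N2 .$$

Also $-2s_iE_i=|E_i|\tanh(\beta|E_i|/2)\ge|E_i|-T$. This proves the first claim, and it shows that $\int_0^\infty(1-p)\,dx\le W/4+2$.

Let $h\le W/4$ and $D=2h/W-p(h)$. By Lemma 1, $p(x)\le2x/W$ for all $x$, and $p(x)\le2x/W-D$ for $x\ge h$. Integrating over $[0,W/2]$ gives $W/4+DW/4\le W/4+2$. So $D\le8/W$, and $p(h)\ge h/W$ for $8\le h\le W/4$.

For $W\ge32$ the second claim follows by monotonicity of $p$. For $W<32$, Markov's inequality gives $p(20)\ge\frac12$. ∎

At strong disorder we can also treat metastable states.

**Lemma 3.** *Choose any solution of (2), measurably in $\epsilon$. For each $\eta\in(0,1]$, the expected fraction of sites with $|\varphi_i|>\eta W$ tends to zero as $W,L\to\infty$.*

*Proof.* Put $s_i^0=-\frac12\tanh(\beta\epsilon_i/2)$ and $\tilde K=K+2$. Monotonicity of $\tanh$ gives $(s_i^0-s_i)\varphi_i\ge0$. Since $2s^0\cdot\tilde Ks\le s^0\cdot\tilde Ks^0+s\cdot\tilde Ks$, we obtain

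$$\sum_i|s_i-s_i^0||\varphi_i|+\tfrac12s\cdot\tilde Ks\le N+\tfrac12s^0\cdot\tilde Ks^0.\tag{11}$$

The $s_i^0$ are independent with mean zero, so the right side has mean at most $5N/4$.

The potential $\psi$ in (7) is harmonic inside each sphere, so $\psi(i)$ is its average over the enclosed ball. These balls are disjoint and have volume $\pi/6$. For a lattice vector $z$, summing over $i$ with $i,i+z\in\Lambda$ gives

$$\sum_i|\psi(i+z)-\psi(i)|^2\le\frac6\pi|z|^2\int|\nabla\psi|^2=24|z|^2\,s\cdot\tilde Ks.$$

With (7) and (11), this yields $\mathbb E\sum_i|\varphi_{i+z}-\varphi_i|^2\le C|z|^2N$.

Fix $r$. Call $i$ regular if the lattice ball of radius $r$ about $i$ lies in $\Lambda$ and has the following properties:

1. It contains sites $j_\pm$ with $\pm\epsilon_{j_\pm}\in[\eta W/4,\eta W/2]$.
2. All its sites satisfy $|\varphi_j-\varphi_i|\le\eta W/4$.
3. All its sites satisfy $|s_j-s_j^0||\varphi_j|\le\eta W/4$.

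By Markov's inequality, properties 2 and 3 fail on an expected fraction $O(1/W)$ of the sites, for fixed $r$ and $\eta$. Property 1 fails with a probability that is independent of $W$ and vanishes as $r\to\infty$.

Suppose that $i$ is regular and $\varphi_i>\eta W$. At $j=j_-$ we have $\varphi_j>3\eta W/4$, $\epsilon_j\le-\eta W/4$ and $E_j\ge\eta W/4$. For large $W$ this forces $|s_j-s_j^0|\ge\frac12$, contradicting property 3. The case $\varphi_i<-\eta W$ is symmetric. Now let $W,L\to\infty$, and then $r\to\infty$. ∎

### B. Linear dynamical matrix

Define the Mott length

$$\rho_M=\tfrac1{17}(W\xi/T)^{1/4}.$$

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. For all $\xi,W_0>0$ there is $\lambda_0(\xi,W_0)>0$ such that*

$$\frac c{\rho^3(1+\rho^3/W)^3}\le\mathcal N(\lambda)\le\frac C{\rho^3},\qquad\rho=\xi\ln\frac1\lambda,\tag{12}$$

*whenever $W\ge W_0$, $0<\lambda\le\lambda_0$, $\rho\le\rho_M$ and $L\ge\rho$.*

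The threshold $\lambda_0$ does not depend on $T$ or $L$. The number of decades covered therefore grows as $T^{-1/4}$. We take $\lambda_0$ small enough that $\rho\ge1$, and decrease it further as needed.

**Proof of the lower bound.**

*Step 1: descending chains are short.* Put $R=4\rho$. Let $n$ be the number of nonzero lattice vectors of length at most $R$, so that $6\le n\le27R^3$. For $h>0$ set

$$\delta=\frac W{24n},\qquad m=\left\lceil\frac{24nh}W\right\rceil .$$

Call a step $i\to j$ *allowed* if $0<|i-j|\le R$ and $|E_j|\le|E_i|+\delta$. Let $B_x$ be the set of sites reachable from $x$ by allowed steps, including $x$. Call $x$ a *seed* if $|E_x|\le h$ and $B_x$ lies within distance $mR$ of $x$.

If $|E_x|\le h$ and $x$ is not a seed, there is an allowed path of distinct sites $x=x_0,x_1,\dots,x_m$. Along it, the numbers $y_k=|E_{x_k}|-k\delta$ satisfy

$$h\ge y_0\ge y_1\ge\dots\ge y_m\ge-m\delta,\qquad y_0\ge0 .$$

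These conditions confine the $m+1$ energies to a set of volume at most $2^{m+1}h(h+m\delta)^m/m!$. There are at most $n^m$ paths. Lemma 1 and $m!\ge(m/e)^m$ give

$$\mathbb P(|E_x|\le h,\ x\text{ not a seed})\le\frac{2h}W\left[\frac{2en}W\left(\frac hm+\delta\right)\right]^m\le\frac{2h}W\,2^{-m}.\tag{13}$$

*Step 2: separated seeds give slow modes.* Let $\alpha$ be the largest size of a family of seeds at mutual distances greater than $2mR$. The sets $B_x$ of such a family are disjoint.

No step from $i\in B_x$ to $j\notin B_x$ is allowed. So either $|i-j|>R$, or $|E_j|>|E_i|+\delta$. The condition $\rho\le\rho_M$ gives $R^4\le W\xi/(324T)$, and hence $\beta\delta\ge R/(2\xi)$. With $Z_1=\sum_{z\ne0}e^{-|z|/2\xi}$, Eq. (6) yields

$$\sum_{j\notin B_x}w_{ij}\le3Z_1e^{-R/2\xi}=3Z_1\lambda^2\qquad(i\in B_x).$$

For $v=\sum_xu_x\mathbf 1_{B_x}$, the numerator of (8) is at most

$$2\sum_xu_x^2\sum_{i\in B_x}\chi_i\sum_{j\notin B_x}w_{ij}\le6Z_1\lambda^2\sum_i\chi_iv_i^2 .$$

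Thus $\nu_0(6Z_1\lambda^2)\ge\alpha$.

To restore the Coulomb term, note that $G\le1+Q$. At most $\lambda^{1/2}\operatorname{tr}Q$ eigenvalues of $Q$ exceed $\lambda^{-1/2}$. For small $\lambda$ we have $6Z_1\lambda^2(1+\lambda^{-1/2})\le\lambda$, so (9) gives

$$\nu(\lambda)\ge\alpha-\lambda^{1/2}\operatorname{tr}Q.\tag{14}$$

*Step 3: there are many separated seeds.* Choose $h=20+W/n$ and put $q=\min(h/W,\frac14)$. Then $m\ge24$ and $m\ge144h/W$, so the right side of (13) is at most $q/2$. By Lemma 2, the set $V$ of seeds satisfies $\mathbb E|V|\ge Nq/2$.

Let $J$ count the ordered pairs of seeds at distance at most $2mR$, including the pairs $(x,x)$. We apply Lemma 1 with $k=1$ and $k=2$, and use $\min(1,2h/W)\le4q$. Since $q\ge1/n\ge(5mR)^{-3}$,

$$\mathbb EJ\le N\left[4q+16q^2(5mR)^3\right]\le20Nq^2(5mR)^3 .$$

Turán's bound for independent sets gives $\alpha\ge|V|^2/J$. By the Cauchy–Schwarz inequality,

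$$\mathbb E\alpha\ge\frac{(\mathbb E|V|)^2}{\mathbb EJ}\ge\frac N{10^4(mR)^3}.$$

Combining this with (10) and (14),

$$\mathcal N(\lambda)\ge\frac1{10^4(mR)^3}-\frac{2\lambda^{1/2}}W .$$

Finally, $mR\le C\rho(1+\rho^3/W)$. For $\lambda\le\lambda_0(\xi,W_0)$ the second term is at most half of the first. ∎

**Proof of the upper bound.** Put $\rho'=\xi\ln(1/4\lambda)$, so that $\rho'\ge\rho/2$ for small $\lambda$. Divide $\Lambda$ into boxes with at most $\ell=\lceil\rho'/\sqrt3\rceil$ sites per side. Each box has diameter less than $\rho'$. In each box, for each sign of $E$, mark a site with the smallest $|E|$.

Let $v\ne0$ vanish at all marked sites. In (8), keep only the bond from each unmarked site to the marked site of the same box and sign. By (5), the quotient exceeds $\frac12e^{-\rho'/\xi}=2\lambda$. Hence

$$\nu_0(2\lambda)\le2\lceil L/\ell\rceil^3\le CN\rho^{-3}.$$

Next, $G\ge1-2\beta\chi$. Since $\chi_i\le e^{-\beta|E_i|}$, we have $2\beta\chi_i\le\frac12$ unless $|E_i|<T\ln(4/T)$. Equation (9) with $b=\frac12$ and Lemma 1 give

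$$\mathcal N(\lambda)\le\frac C{\rho^3}+\frac{2T}W\ln\frac4T .$$

We have $T\ln(4/T)=T\rho/\xi+T\ln(4\lambda/T)\le T\rho/\xi+4\lambda$. For $\rho\le\rho_M$, the last term above is therefore at most $2/(17^4\rho^3)+8\lambda/W$. This is less than $\rho^{-3}$ for $\lambda\le\lambda_0$. ∎

**Relaxation law.** The definition of $\Phi$ gives

$$e^{-1}\mathcal N(1/t)\le\Phi(t)\le\mathcal N(t^{-1/2})+e^{-\sqrt t}.$$

Thus, for $t_0(\xi,W_0)\le t\le e^{\rho_M/\xi}$ and $L\ge\xi\ln t$,

$$\frac c{(\xi\ln t)^3\,[1+(\xi\ln t)^3/W]^3}\le\Phi(t)\le\frac C{(\xi\ln t)^3}.\tag{15}$$

The single zero mode contributes only $1/N$ to $\Phi$. For $\xi\ln t\le W^{1/3}$ the two bounds agree up to a constant factor. At fixed $W$, the lower bound is of order $(\xi\ln t)^{-12}$. As $T\to0$, this excludes both exponential and power-law decay across the window.

**The smallest rate.** Let $\lambda_{\min}$ be the smallest nonzero rate.

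**Corollary.** *Fix $\xi$ and $W$, and let $T\to0$ with $L\ge C(\xi,W)/T$. With probability tending to one,*

$$\lambda_{\min}\le\exp\left[-\frac1{17}\left(\frac W{T\xi^3}\right)^{1/4}\right].\tag{16}$$

*Proof.* Use Steps 1 and 2 with $\rho=\rho_M$ and $h=W+4$. By the first claim of Lemma 2, at least half of the sites have $|E_i|\le h$.

Since $m\to\infty$, Eq. (13) and Markov's inequality show that at least $N/4$ sites are seeds, with probability tending to one. Greedy selection then gives $\alpha\ge N/[4(5mR)^3]$.

Here $mR=O(1/T)$, while $\lambda$ is smaller than any power of $T$. By (10), the last term of (14) is at most $N/[8(5mR)^3]$ with probability tending to one. Hence $\nu(\lambda)\ge N/[8(5mR)^3]\ge2$. The eigenvalue zero is simple, because $H>0$ and all $\Gamma_{ij}>0$. ∎

The $T^3$ estimate of [6,7] replaces the surroundings of a site at the Fermi level by the average density of states. The smallest rate is instead set by places with no nearby level to hop to. By (16), $T^3$ cannot be the low-temperature law of the equilibrium state at any $\xi$.

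**The limiting spectrum.** Define the downhill escape rate of site $i$ by

$$a_i=\sum_{j\ne i}\gamma_{ij}\,\mathbf 1\{E_j\text{ lies between }0\text{ and }E_i\}.$$

**Theorem 2.** *Fix $\xi$ and $t$, and let $L\to\infty$. Suppose that either*

*(a) $W$ is fixed, $T\to0$, and $f$ is the equilibrium state; or*

*(b) $W\to\infty$, and $f$ is any measurably chosen local minimum.*

*Then $\Phi(t)-N^{-1}\sum_i\mathbb E\,e^{-ta_i}\to0$. In case (b), $\Phi(t)$ converges to*

$$\Phi_\infty(t)=2\int_0^{1/2}dp\prod_{z\in\mathbb Z^3\setminus\{0\}}\left[1-p\left(1-\exp(-te^{-|z|/\xi})\right)\right].\tag{17}$$

*Moreover,*

$$\Phi_\infty(t)\sim\frac3{2\pi(\xi\ln t)^3}\qquad(t\to\infty).\tag{18}$$

*Proof.* Fix $u\ge2$. Call a site *soft* if $|E_i|\le u\sqrt T$, and a pair *tied* if $|E_i-E_j|\le u\sqrt T$.

The expected fraction of soft sites tends to zero. So does the expected fraction of $i$ tied to $i+z$, for each fixed $z\neq0$. In case (b) both statements follow from Lemma 3. In case (a), Lemmas 1 and 2 bound the two fractions by $2u\sqrt T/W$ and by $(W/4+2)/h+4hu\sqrt T/W^2$, where $h$ is arbitrary.

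The function $g(x)=\min(1,e^{-tx})$ is monotone, takes values in $[0,1]$, and has Lipschitz constant $t$. For symmetric matrices, a perturbation of rank $r$ therefore changes $\operatorname{tr}g$ by at most $r$, by interlacing. A perturbation of trace norm $\tau$ changes it by at most $t\tau$, by Lidskii's inequality.

First we replace $G$ by 1 in $S^{1/2}GS^{1/2}$. Setting to zero the rows and columns of $G-1$ at soft sites is a change of rank at most twice their number. On the other sites $\beta\chi_i\le e^{-u}$, so the remainder has trace norm at most $4e^{-u}N$. By (8), $\|S\|\le2Z$, where $Z=\sum_{z\ne0}e^{-|z|/\xi}$. The limiting error in $\Phi$ is thus at most $8tZe^{-u}$.

Next we replace $S$ by $\operatorname{diag}(a_i)$. The entries of $S$ are $S_{ii}=\sum_jw_{ij}$ and $S_{ij}=-\gamma_{ij}/(2c_{ij})$. The trace norm of the difference is at most the sum of the absolute values of its entries. By (4), an ordered pair $(i,j)$ contributes at most $3\gamma_{ij}e^{-u/2}$ if it is not tied and $j$ is not soft. Otherwise it contributes at most $2\gamma_{ij}$. Since $Z<\infty$, the limiting error is at most $3tZe^{-u/2}$. Letting $u\to\infty$ proves the first claim.

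In case (b), Lemma 3 and the summability of $\gamma$ allow us to replace $E$ by $\epsilon$ in $a_i$. Given $\epsilon_i$, the indicators are then independent, each with mean $p=|\epsilon_i|/W$. This $p$ is uniform on $[0,\frac12]$, which gives (17).

For (18), put $b_z=1-\exp(-te^{-|z|/\xi})$ and $\sigma=\sum_zb_z$. Fix $\eta>0$ and let $t\to\infty$. Then $b_z\to1$ uniformly for $|z|<(1-\eta)\xi\ln t$, while the sum over $|z|>(1+\eta)\xi\ln t$ tends to zero. Hence $\sigma\sim\frac{4\pi}3(\xi\ln t)^3$. The product in (17) lies between $e^{-(p+p^2)\sigma}$ and $e^{-p\sigma}$, so $\Phi_\infty\sim2/\sigma$. ∎

Equation (17) is the Laplace transform of the random rate $a=\sum_ze^{-|z|/\xi}I_z$. Given $p$, the $I_z$ are independent Bernoulli variables with mean $p$. This one distribution contains the two shapes observed in [6].

- As $\xi\to0$, $ae^{1/\xi}$ converges to the number of downhill nearest neighbours. This gives peaks at integer multiples of $e^{-1/\xi}$.
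- As $\xi\to\infty$, $a/Z$ converges to $p$, because its conditional variance is at most $1/(4Z)$. This gives a flat distribution on $[0,Z/2]$.

For every $\xi$, however, (18) and Karamata's Tauberian theorem give

$$\mathbb P(a\le\lambda)\sim\frac{3}{2\pi[\xi\ln(1/\lambda)]^3}\qquad(\lambda\to0).$$

A flat histogram is therefore compatible with a logarithmic tail.

## IV. Summary

We have derived relaxation laws for the mean-field dynamical matrix of the lattice Coulomb glass. No assumption was made about the shape of the Coulomb gap or the correlations between Hartree energies.

(i) For every $\xi$ and $W$, the relaxation function of the equilibrium state lies between two inverse powers of $\xi\ln t$, up to a time of Mott form, Eq. (15). The power is exactly 3 for $\xi\ln t\lesssim W^{1/3}$.

(ii) In large samples the smallest rate of the equilibrium state vanishes faster than any power of $T$, Eq. (16).

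(iii) At strong disorder all local minima, including those reached by annealing, share the relaxation function (17). Its tail is $3/[2\pi(\xi\ln t)^3]$.

These are low-temperature or strong-disorder statements, and they do not dispute the numerical fits of [6] at $T\ge0.1$. They show that those fits cannot be extrapolated to the equilibrium state as $T\to0$.

Three questions remain open. We have not closed the gap between the exponents 3 and 12 for $\xi\ln t\gg W^{1/3}$. We have not extended Theorem 1 to annealed metastable states at fixed $W$. We also do not know how far beyond the Mott time the logarithmic regime continues.

## References

[1] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[2] M. Grünewald, B. Pohlmann, L. Schweitzer and D. Würtz, J. Phys. C **15**, L1153 (1982).

[3] A. Vaknin, Z. Ovadyahu and M. Pollak, Phys. Rev. Lett. **84**, 3402 (2000); Z. Ovadyahu, Phys. Rev. B **97**, 214201 (2018).

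[4] M. Pollak, M. Ortuño and A. Frydman, *The Electron Glass* (Cambridge University Press, 2013); A. L. Burin, B. I. Shklovskii, V. I. Kozub, Y. M. Galperin and V. Vinokur, Phys. Rev. B **74**, 075205 (2006).

[5] A. Amir, Y. Oreg and Y. Imry, Phys. Rev. B **77**, 165207 (2008); Phys. Rev. Lett. **105**, 070601 (2010).

[6] P. Bhandari, V. Malik, D. Kumar and M. Schechter, Phys. Rev. E **103**, 032150 (2021), arXiv:2002.05331.

[7] P. Bhandari and V. Malik, arXiv:2302.04750.

[8] P. Bhandari, V. Malik and M. Schechter, arXiv:2306.07771.

[9] P. Bhandari and V. Malik, arXiv:2606.02999.

[10] D. Monroe, Phys. Rev. Lett. **54**, 146 (1985); B. I. Shklovskii, H. Fritzsche and S. D. Baranovskii, Phys. Rev. Lett. **62**, 2989 (1989).

[11] F. Wegner, Z. Phys. B **44**, 9 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[12] R. Ducatez, arXiv:1602.02896; R. Matos and J. Schenker, arXiv:1906.10800.

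[13] D. J. Daley and G. Last, Adv. Appl. Probab. **37**, 604 (2005).

[14] L. Onsager, J. Phys. Chem. **43**, 189 (1939).
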